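\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts, amssymb, amsmath, fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\def \P {\mathbb{P}}
\def \e {\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Invertibility of randomized Fourier transforms and Gaussian elimination without pivoting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60B20, 65F05, 15B52}


\begin{abstract}
Let $W$ be a product of eight $n \times n$ Fourier or Hadamard transforms, interlaced with random
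diagonal matrices whose independent entries have continuous distributions, such as uniform phases.
We prove that $\|(A+P^*WQ)^{-1}\| \le n^{1+o(1)}$ with high probability, uniformly in the
$k \times k$ matrix $A$ and the $n \times k$ isometries $P,Q$. The exponent is optimal.
Consequently, after a preprocessing of cost $O(n^2 \log n)$, Gaussian elimination without pivoting
has polynomial growth on every invertible matrix, whatever its condition number.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a random $n \times n$ unitary matrix, and let $P$ and $Q$ be fixed $n \times k$ matrices
with orthonormal columns. How large is $\|(P^*WQ)^{-1}\|$ likely to be?

The question arises when one tries to {\em replace pivoting by randomization}.
Gaussian elimination without pivoting can meet a zero or tiny pivot even on a well conditioned matrix $A$.
One remedy is to run it on $WA$ instead. Step $k$ is then governed by $\|(P^*WQ)^{-1}\|$, where
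$P$ selects the first $k$ coordinates and $Q$ spans the first $k$ columns of $A$.
So one wants a polynomial bound that holds for each $Q$.
(On elimination with partial pivoting, see the recent papers \cite{Urschel, SY}.)

Such a bound is available for dense random matrices. If $W$ is Haar distributed in $U(n)$, then
\begin{equation} \label{eq: Haar}
\P \big\{ \|(P^*WQ)^{-1}\| \ge t \big\} = 1-(1-t^{-2})^{k(n-k)}, \quad t > 1,
\end{equation}
see \cite{BGKS}. In particular the norm is $O(n)$ with high probability.
Estimates of this kind were used by Pan, Qian and Yan \cite{PQY} and by Demmel, Grigori and Rusciano \cite{DGR}
to control elimination without pivoting, and by Demmel, Dumitriu and Holtz \cite{DDH} to reveal rank
by an unpivoted QR factorization. However, multiplying by a dense matrix costs as much as the factorization itself.

\medskip

In 1995 Parker \cite{Parker} proposed to use {\em fast} random transforms, called butterflies,
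which act on a vector in $O(n \log n)$ operations.
He proved that after his two-sided transformation no pivot vanishes, almost surely.
This does not say how small the pivots can be.
The method performs well in practice \cite{BDHT}, and Peca-Medlin and Trogdon \cite{PT} analyzed its growth
factor for particular inputs. For the QR factorization, Becker, Folberth and Grigori \cite{BFG} found experimental evidence
that fast transforms reveal rank too.

The theory of subspace embeddings does not explain these observations. It applies when $P$ has
more columns than $Q$, for instance of order $k \log k$ for the randomized Hadamard transform \cite{Tropp}.
In the square case there are real obstructions. Let $H$ be the normalized Walsh--Hadamard matrix, $n \ge 4$.
Whatever the diagonal matrices $D_0, D_1$ are, the minor of $D_1HD_0$ in rows $1,2$ and columns $1,3$ is zero.
If $D$ has random signs on the diagonal, the leading $n/2 \times n/2$ block of $HDH$ is singular with
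probability $1-2^{-n/2}$.

One can instead add noise to $A$. Sankar, Spielman and Teng \cite{SST} bounded the growth factor under
Gaussian noise, and Chenakkod, Derezi\'nski, Dong and Rudelson \cite{CDDR} recently built well conditioned
additive perturbations from $O(n)$ random numbers. But noise changes the system being solved, and the bounds
deteriorate as the noise level decreases.

\medskip

Thus the following problem has, to our knowledge, remained open. {\em Is there a fast random transform
after which elimination without pivoting has polynomial growth on every input?}
We show that there is, and that a fixed number of randomized Fourier transforms already matches the exponent
in \eqref{eq: Haar}.

Call an $n \times n$ unitary matrix {\em flat} if all its entries have modulus $n^{-1/2}$.
The normalized Fourier and Hadamard matrices are flat. Let $F_1, \ldots, F_8$ be fixed flat matrices, and put
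\begin{equation} \label{eq: W}
W = D_8 F_8 D_7 F_7 \cdots D_1 F_1 D_0 .
\end{equation}
Here $D_0, \ldots, D_8$ are diagonal, their $9n$ diagonal entries are independent, and each entry $d$ satisfies
\begin{equation} \label{eq: d}
d \overset{\text{law}}{=} -d, \qquad \tfrac12 \le |d| \le 2, \qquad
\P\{ |d-w| \le \delta \} \le K\delta \quad (w \in \C, \ \delta>0).
\end{equation}
Uniform phases satisfy \eqref{eq: d} and make $W$ unitary. In real arithmetic one can use Hadamard matrices
and $d = \pm e^{\rho/10}$, with a random sign and $\rho$ uniform in $[-\frac12,\frac12]$.
The condition number of $W$ is then less than $e$.

Throughout, $n_0$, $C$ and $c$ are positive numbers that depend only on $K$ and may change from one occurrence to the next.
We write $\omega_n = \exp(C (\log\log n)^2) = n^{o(1)}$.
The inverse of a singular matrix is given infinite norm.

\begin{theorem} \label{thm: main}
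Let $W$ be as in \eqref{eq: W}, \eqref{eq: d}, with $n \ge n_0$. There is an event $\Omega$ of probability at least
$1-e^{-c\log^2 n}$ with the following property. For all $1 \le k \le n$, every fixed $k \times k$ matrix $A$, and all
fixed $n \times k$ matrices $P,Q$ with orthonormal columns,
$$
\P \big( \Omega \cap \big\{ \|(A+P^*WQ)^{-1}\|_{\HS} > t \, n \, \omega_n \big\} \big) \le 1/t, \quad t>0.
$$
\end{theorem}

With Fourier or Hadamard factors, the product of $W$ and an $n \times n$ matrix is computed in $O(n^2 \log n)$ operations.
So the next result answers the question above.

\begin{corollary} \label{cor: LU}
Let $A$ be an invertible $n \times n$ matrix, $n \ge n_0$, and let $t>0$. With probability at least
$1-1/t-e^{-c\log^2 n}$, Gaussian elimination without pivoting produces a factorization $WA = LU$, with $L$ unit lower triangular,
in which
$$
\|L\|, \ \|L^{-1}\|, \ \frac{\|U\|}{\|A\|}, \ \max_k \frac{\|S_k\|}{\|A\|} \ \le \ t \, n^2 \omega_n .
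$$
Here $S_k$ is the Schur complement that remains after $k$ steps.
\end{corollary}

The bound does not involve the condition number of $A$. The same transform also reveals rank.

\begin{corollary} \label{cor: QR}
Let $A$ be an $n \times n$ matrix, $n \ge n_0$, with singular values $s_1 \ge \cdots \ge s_n$.
Let $k<n$, $s_k>0$ and $t>0$. Denote by $R_{11}$ and $R_{22}$ the diagonal blocks, of sizes $k$ and $n-k$, of the triangular
factor in an unpivoted QR factorization of $AW$. With probability at least $1-1/t-e^{-c\log^2 n}$,
$$
s_{\min}(R_{11}) \ge \frac{s_k}{t \, n \, \omega_n}, \qquad \|R_{22}\| \le t \, n \, \omega_n \, s_{k+1}.
$$
\end{corollary}

\begin{remark}
No unitary ensemble, fast or not, has a better exponent than that of Theorem~\ref{thm: main}.
Take $k = \lfloor n/2 \rfloor$, $n \ge 3$, and choose $Q$ uniformly at random, independently of $W$. Then \eqref{eq: Haar} applies.
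By Fubini's theorem, some fixed $Q$ gives $\|(P^*WQ)^{-1}\| \ge n/2$ with probability at least $1/2$.
\end{remark}

\begin{remark}
For $k=n$ we obtain $\|(A+W)^{-1}\| \le n^{1+o(1)}$, independently of $A$.
A polynomial bound of this type for Haar unitary $W$ is due to Rudelson and Vershynin \cite{RV-unitary}.
\end{remark}

\begin{remark}
A full-depth butterfly with independent uniform phases has the form $FD$, where $F$ is flat and independent of $D$.
Hence our results hold for a product of nine independent such butterflies: condition on the flat factors and
absorb the leftmost one into $P$.
\end{remark}

\begin{remark}
Rounding the diagonal entries to precision $\delta$ moves $W$, and thus every singular value of $A+P^*WQ$, by $O(\delta)$.
So $O(\log n)$ random bits per entry suffice when $t$ is polynomial in $n$.
\end{remark}

\begin{remark}
Our proof does not cover a single butterfly, or diagonal entries that are pure signs as in \cite{BFG}.
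We do not know the least number of transforms needed. The constants $n_0$ and $C$ that we obtain are very large.
\end{remark}

The argument starts from the idea of Farrell and Vershynin \cite{FV}. The determinant depends so simply on
one random entry that the matching entry of the inverse has a weak $L_1$ bound, whatever the rest of the matrix is.
They had $n^2/2$ random entries and could treat every entry of the inverse in this way. We have only $9n$.
We therefore let them vary {\em in pairs}, which controls the smaller of two transposed entries of a suitably written inverse.
We then show that, if the inverse is large, many such pairs are large simultaneously.

\section{Proof of Theorem~\ref{thm: main}}

We measure random variables by the weak $L_1$ norm $\|X\|_{1,\infty} = \sup_{t>0} t \, \P\{|X|>t\}$.
Put $\ell = \log n$ and $B = 2^9$, and assume from now on that $n$ is large.
If $d$ satisfies \eqref{eq: d}, then $1/d$ does so with $8K$ in place of $K$, because
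$|d-d'| \le 4|1/d-1/d'|$ when $|d|,|d'| \le 2$. Increasing $K$, we assume that \eqref{eq: d} holds for both $d$ and $1/d$.

Define the partial products
$$
W_0 = I, \qquad W_p = F_p D_{p-1} W_{p-1} \quad (1 \le p \le 8),
$$
so that $W = D_8 W_8$. We call $p$ the {\em level}. The matrices $W$, $W^{-1}$ and $W_q W_p^{-1}$ have norm at most $B$.
For an index $u = (p,i)$ with $0 \le p \le 8$ and $1 \le i \le n$, let $d_u$ be the $i$-th diagonal entry of $D_p$,
let $\partial_u = \partial/\partial d_u$, and set
$$
a_u^T = e_i^T W_p, \qquad b_u = W_p^{-1} e_i .
$$
With $M = A + P^*WQ$, we will study
$$
G = Q M^{-1} P^* W, \qquad g_{uv} = a_u^T G \, b_v .
$$

The first lemma is the diagonal case of the argument in \cite{FV}.

\begin{lemma} \label{lem: one}
Let $f$ be a nonzero polynomial in the variables $d_u$ that is affine in each of them.
Then $f \ne 0$ almost surely, and $\|\partial_u f / f\|_{1,\infty} \le K$ for every $u$.
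\end{lemma}

\begin{proof}
The first claim follows by induction on the number of variables, since they have no atoms.
Fix all variables but $d_u$ and write $f = \alpha d_u + \beta$. The ratio $\partial_u f/f$ is zero if $\alpha = 0$,
and equals $1/(d_u + \beta/\alpha)$ otherwise. Now use \eqref{eq: d}.
\end{proof}

Next we vary two entries. Bounds for $2 \times 2$ principal minors of a resolvent go back to Minami \cite{Minami}.

\begin{lemma} \label{lem: two}
Suppose that $A$ is invertible. Then $M$ is invertible almost surely, and for all $u,v$,
$$
\big\| \min ( |g_{uv}|, |g_{vu}| ) \big\|_{1,\infty} \le 12K + 2B .
$$
\end{lemma}

\begin{proof}
Let $f = \det M$. Changing $d_u$ changes $M$ by a proportional multiple of a matrix of rank at most one,
so $f$ is affine in each variable. It equals $\det A \ne 0$ when all variables vanish. Thus Lemma~\ref{lem: one} applies.

From \eqref{eq: W} we have $d_u \partial_u W = W b_u a_u^T$. Jacobi's formula then gives
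\begin{equation} \label{eq: first}
d_u \frac{\partial_u f}{f} = \tr \big( M^{-1} P^* W b_u a_u^T Q \big) = g_{uu},
\end{equation}
which settles the case $u=v$.

Let $u \ne v$. By symmetry we may assume that the level of $u$ is at most that of $v$.
Then $a_u$ and $b_u$ do not depend on $d_v$, and so
$d_u d_v \, \partial_u \partial_v W = (a_v^T b_u) \, W b_v a_u^T$.
Substitute these derivatives into
$$
\frac{\partial_u \partial_v f}{f} = \tr(M^{-1}\partial_u M) \tr(M^{-1}\partial_v M)
- \tr (M^{-1} \partial_u M \, M^{-1} \partial_v M) + \tr (M^{-1} \partial_u \partial_v M).
$$
After rearranging, we get
\begin{equation} \label{eq: second}
g_{uv} \, ( g_{vu} - a_v^T b_u ) = g_{uu} g_{vv} - d_u d_v \frac{\partial_u \partial_v f}{f}.
\end{equation}
The number $a_v^T b_u$ is an entry of some $W_q W_p^{-1}$, so its modulus is at most $B$.

Let $t \ge 2B$. By Lemma~\ref{lem: one}, outside an event of probability $12K/t$ each of the three ratios
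$$
\frac{\partial_u f}{f}, \qquad \frac{\partial_v f}{f}, \qquad \frac{\partial_v \partial_u f}{\partial_u f}
$$
has modulus at most $t/4$. (Read the third as $0$ if $\partial_u f$ is the zero polynomial.)
By \eqref{eq: first}, the right side of \eqref{eq: second} is then at most $t^2/4 + t^2/4$ in modulus.
If both $|g_{uv}|$ and $|g_{vu}|$ exceeded $t$, the left side would exceed $t^2/2$.
Hence $\P\{\min(|g_{uv}|,|g_{vu}|) > t\} \le 12K/t$. For $t<2B$ we use the trivial bound $1 \le 2B/t$.
\end{proof}

To pass from these minima to the norm of $G$, we need to know that no vector is nearly orthogonal to half of
the $9n$ vectors $a_u$. This is a quantitative form of the complement property from phase retrieval \cite{BCE},
closely related to the erasure-robust frames of \cite{FM}. We prove it in Section~\ref{s: spread}.

\begin{proposition} \label{prop: spread}
Let $\theta = \exp(-C (\log \ell)^2)$. With probability at least $1-e^{-c\ell^2}$, every nonzero $x \in \C^n$ satisfies
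$$
\# \big\{ u : \ |a_u^T x| \le \theta \|x\|_2 / \sqrt{n} \big\} \le 4.2 \, n .
$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
The matrices $W_p^{-T}$ are the partial products built from the flat matrices $\overline{F_p}$ and the diagonal matrices $D_p^{-1}$.
So Proposition~\ref{prop: spread} also holds with $b_u$ in place of $a_u$.
Let $\Omega$ be the event where both versions hold. It does not depend on $k$, $A$, $P$ or $Q$.

Suppose first that $A$ is invertible, and work on $\Omega$. Put $\gamma = \theta \|G\|_{\HS}/(5\sqrt{n})$ and
$Z = \{ u : \|G b_u\|_2 < \gamma \}$. We claim that $|Z| < 4.4n$.
Otherwise, for each row $y^T$ of $G$, at least $|Z| - 4.2n \ge |Z|/22$ indices $u \in Z$ satisfy
$|y^T b_u| \ge \theta\|y\|_2/\sqrt{n}$. Summing the squares over all rows gives
$$
\sum_{u \in Z} \|G b_u\|_2^2 \ge \frac{|Z|}{22} \cdot \frac{\theta^2 \|G\|_{\HS}^2}{n} > |Z| \gamma^2,
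$$
contrary to the definition of $Z$. In the same way, $\|a_u^T G\|_2 < \gamma$ for fewer than $4.4n$ indices $u$.
So at least $0.2n$ indices $u$ satisfy both $\|G b_u\|_2 \ge \gamma$ and $\|a_u^T G\|_2 \ge \gamma$.

Fix such a $u$. Apply the two versions of Proposition~\ref{prop: spread} to the vectors $G b_u$ and $G^T a_u$.
We find at least $9n - 8.4n = 0.6n$ indices $v$ for which
\begin{equation} \label{eq: both}
\min ( |g_{uv}|, |g_{vu}| ) > \frac{\theta\gamma}{\sqrt{n}} = \frac{\theta^2 \|G\|_{\HS}}{5n}.
\end{equation}
Thus, on $\Omega$, inequality \eqref{eq: both} holds for at least $n^2/10$ of the $81n^2$ pairs $(u,v)$.

By Lemma~\ref{lem: two}, the expected number of pairs whose minimum exceeds $t$ is at most $81n^2(12K+2B)/t$.
Markov's inequality yields
$$
\P \big( \Omega \cap \{ \|G\|_{\HS} > 5 n t/\theta^2 \} \big) \le 810 \, (12K+2B)/t, \quad t>0.
$$
Since $\|M^{-1}\|_{\HS} = \|GW^{-1}\|_{\HS} \le B \|G\|_{\HS}$, this is the required bound.

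For singular $A$, take invertible matrices $A_j \to A$. Then $\|(A_j+P^*WQ)^{-1}\|_{\HS} \to \|M^{-1}\|_{\HS}$ in $[0,\infty]$,
and the bound passes to the limit by Fatou's lemma.
\end{proof}

\section{Proof of Proposition~\ref{prop: spread}} \label{s: spread}

Normalize $\|x\|_2 = \sqrt{n}$ and write $x^{(p)} = W_p x$. For $y \in \C^n$ and $\e>0$, set
$$
z_\e(y) = \frac1n \, \#\{ i : |y_i| \le \e \}, \qquad
h_\e(y) = \frac1n \sum_{i=1}^n \log^+ \frac{|y_i|}{\e}.
$$
We must show that $\sum_{p=0}^8 z_\theta(x^{(p)}) \le 4.2$ for all $x$.
As usual in invertibility problems \cite{RV-LO}, we play the size of a net against a small ball probability.
Here both are governed by the same quantity $h_\e$.

We begin with an uncertainty principle, which deals with very sparse vectors.
It rests on the following estimate of Rudelson and Vershynin \cite[Section~3]{RV-sparse}; see also \cite[Section~12.5]{FR}.
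If $\zeta_1, \ldots, \zeta_n \in \C^{2n}$ satisfy $\|\zeta_j\|_\infty \le \kappa$, if $\sigma_j$ are independent random signs,
and if $1 \le s \le n$, then
\begin{equation} \label{eq: RV}
\E \max_{|T| \le s} \Big\| \Big( \sum_j \sigma_j \zeta_j \zeta_j^* \Big)_{T,T} \Big\|
\le C \kappa \sqrt{s} \, \ell^2 \, \Big\| \sum_j \zeta_j \zeta_j^* \Big\|^{1/2}.
\end{equation}
Subscripts denote submatrices. We also use Talagrand's inequality (see \cite[Chapter~4]{Ledoux}):
a convex function of the signs with Euclidean Lipschitz constant $\lambda$ exceeds its mean by $a$ with
probability at most $C\exp(-ca^2/\lambda^2)$.

\begin{lemma} \label{lem: uncertainty}
With probability at least $1-e^{-c\ell^2}$, for every $x$ with $\|x\|_2 = \sqrt{n}$ and every $\e \le 1/\ell$,
at most two levels $p$ satisfy $h_\e(x^{(p)}) < \ell^{-7}$.
\end{lemma}

\begin{proof}
Fix levels $p,q$ with $q \ge p+2$, and write
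$$
V = W_q W_p^{-1} = F_q D_{q-1} Y, \qquad Y = F_{q-1} D_{q-2} Y', \qquad Y' = W_{q-2} W_p^{-1}.
$$
Given $Y'$, an entry of $Y$ is a sum of independent symmetric terms whose squared moduli add up to at most $4B^2/n$.
By Hoeffding's inequality, with probability at least $1-e^{-c\ell^2}$ all entries of $Y$ have modulus at most $\ell/\sqrt{n}$.
Condition on such a $Y$.

By symmetry, we can write the diagonal entries of $D_{q-1}$ as $\sigma_j d'_j$, with independent random signs $\sigma_j$,
and condition on the $d'_j$. Then $V = \sum_j \sigma_j \alpha_j \beta_j^*$, where $\alpha_j = d_j' F_q e_j$ and $\beta_j = Y^* e_j$.
Consider
$$
\Psi(\sigma) = \max \big\{ \|V_{Z,S}\| : \ |Z|, |S| \le n\ell^{-7} \big\}.
$$
The vectors $\zeta_j = (\alpha_j, \beta_j) \in \C^{2n}$ satisfy $\|\zeta_j\|_\infty \le \ell/\sqrt{n}$ and
$\|\sum_j \zeta_j \zeta_j^*\| \le 4+B^2$, and $V$ is an off-diagonal block of $\sum_j \sigma_j \zeta_j \zeta_j^*$.
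So \eqref{eq: RV} with $s = 2n\ell^{-7}$ gives $\E \Psi \le C\ell^{-1/2}$.
Further, let $\xi, \eta$ be unit vectors with $\xi$ supported on $Z$, and let $\sigma \in \R^n$. Then
$$
\Big| \sum_j \sigma_j (\xi^* \alpha_j)(\beta_j^* \eta) \Big|
\le \|\sigma\|_2 \, \max_j |\xi^* \alpha_j| \, \|Y\eta\|_2 \le 2B\ell^{-7/2} \|\sigma\|_2 .
$$
Thus $\Psi$ is a seminorm with Lipschitz constant at most $2B\ell^{-7/2}$. By Talagrand's inequality,
$\Psi \le 1/(2B^2)$ with probability at least $1-e^{-c\ell^7}$. Assume that this holds for all pairs $p,q$ as above.

If three levels had $h_\e < \ell^{-7}$, two of them would satisfy $q \ge p+2$. Let $S$ and $Z$ be the sets of coordinates
where $x^{(p)}$ and $x^{(q)}$, respectively, have modulus at least $3\e$. Each such coordinate contributes at least $1/n$ to $h_\e$,
so $|S|, |Z| \le n\ell^{-7}$. Off these sets the two vectors have norm at most $3\sqrt{n}/\ell$. As $x^{(q)} = Vx^{(p)}$,
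$$
\frac{\sqrt{n}}{B} \le \|x^{(q)}\|_2 \le \frac{3\sqrt{n}}{\ell} + B \, \frac{3\sqrt{n}}{\ell} + \frac{1}{2B^2} \, B\sqrt{n}.
$$
This is false for large $n$.
\end{proof}

The small ball estimate comes next. The smoothing in its proof is a standard device; compare \cite{RV-small}.

\begin{lemma} \label{lem: small ball}
Let $F$ be flat, and let $D$ be diagonal with independent entries $d_j$ satisfying \eqref{eq: d}.
For all fixed $y \in \C^n$, $\e>0$ and $\lambda \ge 1$, putting $\e' = 4eK\lambda^2\e$, we have
$$
\E \exp \big( n \, z_\e(FDy) \, h_{\e'}(y) \big) \le e^{2n/\lambda}.
$$
\end{lemma}

\begin{proof}
Let $w_j = |y_j|/\e'$, and let $Z$ be the random set of coordinates $i$ with $|(FDy)_i| \le \e$.
We first show that for all sets $I,J$ of the same size $r \ge 1$,
\begin{equation} \label{eq: minor}
\P\{ I \subset Z \} \, |\det F_{I,J}|^2 \prod_{j \in J} w_j \le \lambda^{-2r}.
\end{equation}
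We may assume that the determinant and the $y_j$, $j \in J$, are nonzero. Condition on the $d_j$ with $j \notin J$.
For $j \in J$ put $\xi_j = d_j y_j + \e \eta_j$, where the $\eta_j$ are new independent variables, uniform in the unit disc.
By \eqref{eq: d}, the density of $\xi_j$ on $\C$ is at most $K/(\pi \e |y_j|)$.
Since $\|F_{I,J}\| \le 1$, the event $I \subset Z$ forces $F_{I,J}\xi$ into a fixed ball of radius $2\e\sqrt{r}$ in $\C^r$.
The preimage of that ball has volume
$$
\frac{\pi^r (4\e^2 r)^r}{r! \, |\det F_{I,J}|^2} \le \frac{(4e\pi\e^2)^r}{|\det F_{I,J}|^2}.
$$
Multiplying by the bounds for the densities gives \eqref{eq: minor}.

Let $F_Z$ consist of the rows of $F$ indexed by $Z$, and let $\Delta = \det ( I + F_Z \diag(w) F_Z^* )$.
By the Cauchy--Binet formula, $\Delta$ is the sum of $|\det F_{I,J}|^2 \prod_{j \in J} w_j$ over all $I \subset Z$ and all $J$ with $|J| = |I|$.
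Hence \eqref{eq: minor} implies
$$
\E \Delta \le \sum_{r=0}^n \binom{n}{r}^2 \lambda^{-2r} \le (1+1/\lambda)^{2n} \le e^{2n/\lambda}.
$$

It remains to bound $\Delta$ from below. Since $F_Z F_Z^* = I$, a unit eigenvector $\phi$ of $I + F_Z \diag(w) F_Z^*$ has the eigenvalue
$\sum_j |(F_Z^*\phi)_j|^2 (1+w_j)$, a convex combination of the numbers $1+w_j$.
Use the concavity of the logarithm and sum over an orthonormal eigenbasis. As $F$ is flat, we obtain
$$
\log \Delta \ge \sum_j \|F_Z e_j\|_2^2 \log(1+w_j) = \frac{|Z|}{n} \sum_j \log(1+w_j) \ge n \, z_\e(FDy) \, h_{\e'}(y). \qedhere
$$
\end{proof}

We now place a net at one level $m$ and follow it in both directions.
For a level $p \notin \{m-1,m\}$, let $p'$ be its neighbor on the side of $m$. That is, $p' = p-1$ if $p>m$, and $p' = p+1$ if $p<m-1$.
The map $p \mapsto p'$ is injective. Put $\Lambda = \ell^{22}$.

\begin{lemma} \label{lem: net}
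Fix a level $m$ and $\e \in [1/n,1]$. With probability at least $1-\exp(-n\ell^{-10})$, every $x$ with $\|x\|_2 = \sqrt{n}$ satisfies
$$
\sum_{p \ne m-1,m} \big( z_\e(x^{(p)}) - 1/\ell \big)_+ \, h_{\Lambda\e}(x^{(p')}) \le 2 h_{\e/\Lambda}(x^{(m)}) + \ell^{-9}.
$$
\end{lemma}

\begin{proof}
Let $\mathcal{N}$ be the set of vectors whose coordinates have the form $\e a$, where $a$ is a Gaussian integer with $|a| \le Bn^{3/2}$.
Summing one coordinate at a time, we get
\begin{equation} \label{eq: net}
\sum_{y \in \mathcal{N}} e^{-2n h_{\e/\Lambda}(y)}
= \Big( 1 + \sum_{0<|a| \le Bn^{3/2}} \frac{1}{\Lambda^2 |a|^2} \Big)^n \le e^{Cn\ell/\Lambda^2}.
\end{equation}

Fix $y \in \mathcal{N}$ and let $y^{(p)} = W_p W_m^{-1} y$. Put $\tilde y^{(p)} = y^{(p)}$ for $p \ge m$, and
$\tilde y^{(p)} = D_p y^{(p)} = F_{p+1}^* y^{(p+1)}$ for $p<m$.
Corresponding coordinates of $\tilde y^{(p)}$ and $y^{(p)}$ differ in modulus by a factor of at most $2$.
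The vectors $\tilde y^{(m)}$ and $\tilde y^{(m-1)}$ are deterministic, and
$$
\tilde y^{(p)} = F_p D_{p'} \, \tilde y^{(p')} \quad (p>m), \qquad
\tilde y^{(p)} = F_{p'}^* D_{p'}^{-1} \, \tilde y^{(p')} \quad (p<m-1).
$$
Each of these steps uses a new diagonal matrix. Let
$$
\Sigma(y) = \sum_{p \ne m-1,m} z_{\ell\e}(\tilde y^{(p)}) \, h_{\e'}(\tilde y^{(p')}), \qquad \e' = 4eK\ell^{21}\e .
$$
There are at most eight terms. Apply Lemma~\ref{lem: small ball} conditionally to each of them, with $\ell\e$ in place of $\e$ and $\lambda = \ell^{10}$,
starting from the levels farthest from $m$. This gives $\E e^{n\Sigma(y)} \le \exp(16n\ell^{-10})$.
Together with \eqref{eq: net}, it shows that
$$
\E \sum_{y \in \mathcal{N}} \exp \big( n\Sigma(y) - 2n h_{\e/\Lambda}(y) \big) \le \exp(17n\ell^{-10}).
$$
By Markov's inequality, with probability at least $1-\exp(-n\ell^{-10})$,
\begin{equation} \label{eq: all y}
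\Sigma(y) \le 2h_{\e/\Lambda}(y) + 18\ell^{-10} \quad \text{for all } y \in \mathcal{N}.
\end{equation}

Given $x$, round the real and imaginary parts of the coordinates of $x^{(m)}$ toward zero, to multiples of $\e$.
The result is a vector $y \in \mathcal{N}$ such that
$$
h_{\e/\Lambda}(y) \le h_{\e/\Lambda}(x^{(m)}), \qquad \|x^{(p)} - y^{(p)}\|_2 \le 2B\e\sqrt{n} \quad \text{for all } p.
$$
At most $64B^2 n/\ell^2 \le n/\ell$ coordinates of $x^{(p)} - y^{(p)}$ exceed $\ell\e/4$ in modulus. Therefore
$$
z_{\ell\e}(\tilde y^{(p)}) \ge \big( z_\e(x^{(p)}) - 1/\ell \big)_+ .
$$
Since $2\e' \le \Lambda\e$ and $\log^+$ is $1$-Lipschitz, we also have
$$
h_{\e'}(\tilde y^{(p')}) \ge h_{\Lambda\e}(y^{(p')}) \ge h_{\Lambda\e}(x^{(p')}) - 2B/\Lambda .
$$
Substitute these bounds into \eqref{eq: all y}, and note that $18\ell^{-10} + 16B/\Lambda \le \ell^{-9}$.
\end{proof}

The two sides of Lemma~\ref{lem: net} involve different scales. We finish by choosing a scale at which this makes little difference.

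\begin{proof}[Proof of Proposition~\ref{prop: spread}]
Let $N = \lceil 2000 \log \ell \rceil$ and $\e_j = \Lambda^{-2j}$ for $1 \le j \le N$.
Then $\e_N \ge \theta$ for a suitable $C$ in the definition of $\theta$, and $\e_N/\Lambda \ge 1/n$.
With probability at least $1-e^{-c\ell^2}$, the conclusion of Lemma~\ref{lem: uncertainty} holds, and so does that of
Lemma~\ref{lem: net} for all $m$ and all $\e = \e_j$. Work on this event, and fix $x$ with $\|x\|_2 = \sqrt{n}$.

The functions $\varphi_p(\e) = h_\e(x^{(p)}) + \ell^{-9}$ are nonincreasing, and they take values in $[\ell^{-9}, 3\ell]$ for $\e \ge 1/n$.
Because $\e_j/\Lambda = \Lambda\e_{j+1}$, the product
$$
\prod_{j=1}^N \prod_{p=0}^8 \frac{\varphi_p(\e_j/\Lambda)}{\varphi_p(\Lambda\e_j)}
$$
telescopes, and it is at most $(3\ell^{10})^9 < 1.05^N$. All its factors are at least $1$.
So there is a scale $\e = \e_j$ with $\varphi_p(\e/\Lambda) \le 1.05 \, \varphi_p(\Lambda\e)$ for all $p$.

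Abbreviate $z_p = z_\e(x^{(p)})$ and $h_p = h_{\Lambda\e}(x^{(p)})$, and choose $m$ so that $h_m$ is minimal.
Lemma~\ref{lem: net} now reads
\begin{equation} \label{eq: final}
\sum_{p \ne m-1,m} (z_p - 1/\ell)_+ \, h_{p'} \le 2.1 \, h_m + 4\ell^{-9}.
\end{equation}

First, suppose that $h_m \ge \ell^{-8}$. Divide \eqref{eq: final} by $h_m$ and use $h_{p'} \ge h_m$.
The two omitted levels have $z_p \le 1$, so $\sum_p z_p \le 2 + 2.1 + 12/\ell$.

Next, suppose that $h_m < \ell^{-8}$. The right side of \eqref{eq: final} is then at most $3\ell^{-8}$.
By Lemma~\ref{lem: uncertainty} and the injectivity of $p \mapsto p'$, all but two of the levels in the sum have $h_{p'} \ge \ell^{-7}$,
and hence $z_p \le 4/\ell$. So $\sum_p z_p \le 4 + 36/\ell$.

In both cases $\sum_p z_\theta(x^{(p)}) \le \sum_p z_p \le 4.2$, as required.
\end{proof}

\section{Proofs of Corollaries~\ref{cor: LU} and \ref{cor: QR}}

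\begin{proof}[Proof of Corollary~\ref{cor: LU}]
Let $P_k$ consist of the first $k$ coordinate vectors, and let the columns of $Q_k$ be an orthonormal basis for the span of the
first $k$ columns of $A$. Put
$$
Y_k = \|(P_k^* W Q_k)^{-1}\|, \qquad Y = \Big( n + \sum_{k<n} Y_k^2 \Big)^{1/2}.
$$
Theorem~\ref{thm: main} gives $\|\mathbf{1}_\Omega Y_k\|_{1,\infty} \le n\omega_n$.
As in \cite{FV}, we combine these bounds by Hagelstein's inequality \cite{Hag}, which states that
$\| (\sum_k X_k^2)^{1/2} \|_{1,\infty} \le 4 \sum_k \|X_k\|_{1,\infty}$ for any finite family of real random variables.
It yields
\begin{equation} \label{eq: Y}
\|\mathbf{1}_\Omega Y\|_{1,\infty} \le 4(\sqrt{n} + n^2\omega_n).
\end{equation}

Suppose that $Y<\infty$. Partition $T = WA$ after row and column $k$. The leading block $T_{11}$ is $P_k^*WQ_k$ times an invertible matrix.
So all leading blocks are invertible, and elimination produces $T = LU$.
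The invertible factor cancels in $\Gamma_k = T_{21} T_{11}^{-1}$, whence $\|\Gamma_k\| \le B Y_k$.

Partitioning $L$ in the same way, we have $\Gamma_k = L_{21} L_{11}^{-1}$.
Hence the part of column $k$ of $L$ below the diagonal is the last column of $\Gamma_k$.
Also, the part of row $k+1$ of $L^{-1}$ to the left of the diagonal is the first row of $-\Gamma_k$.
It follows that $\|L\|_{\HS}$ and $\|L^{-1}\|_{\HS}$ are at most $BY$.
Finally, $U = L^{-1}T$ and $S_k = T_{22} - \Gamma_k T_{12}$ have norm at most $2B^2 Y \|A\|$.
The corollary follows from \eqref{eq: Y} after increasing the constant in $\omega_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: QR}]
The reduction is standard; compare \cite{DDH, HMT}.
Let $P$ consist of right singular vectors of $A$ for $s_1, \ldots, s_k$, and let $Q$ consist of the first $k$ coordinate vectors.
Suppose that $M = P^*WQ$ is invertible. For all $y \in \C^k$,
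$$
\|R_{11} y\|_2 = \|AWQy\|_2 \ge s_k \|My\|_2,
$$
so $s_{\min}(R_{11}) \ge s_k/\|M^{-1}\|$.

Let $\Pi = WQM^{-1}P^*$. Since $P^*(I-\Pi) = 0$, we have $\|A(I-\Pi)\| \le s_{k+1} \|I-\Pi\|$.
The range of $A\Pi$ lies in the span of the first $k$ columns of $AW$, and $\|R_{22}\|$ is the norm of the projection of $AW$
onto the orthogonal complement of that span. Using $1 \le B\|M^{-1}\|$, we conclude that
$$
\|R_{22}\| \le \|A(I-\Pi)W\| \le B s_{k+1} \big( 1 + B\|M^{-1}\| \big) \le 2B^2 s_{k+1} \|M^{-1}\|.
$$
Both claims now follow from Theorem~\ref{thm: main}.
\end{proof}

\end{document}
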